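\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\HF}[1]{\mathcal{H}^{#1}_{FIO}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Growth of $L^{p}$ norms of waves on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the $L^{p}$ norms of solutions to wave and Klein--Gordon equations can grow on a rank one symmetric space of noncompact type. First we find the exact order of the solution operator at a fixed large time, for every admissible Sobolev regularity. Then we prove local smoothing estimates whose growth is sharp up to an arbitrarily small power of the time. In particular, the purely exponential bounds that are known for the shifted wave equation fail for the wave equation itself, unless the data have $|\frac12-\frac1p|$ additional derivatives.
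\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $L^{p}$ regularity of waves on a bounded time interval has been studied extensively. Let $n\geq2$ and $1<p<\infty$, and set
\[
\delta:=\big|\tfrac12-\tfrac1p\big|,\qquad \sigma:=\max\big(0,(n-1)\delta-\tfrac1p\big).
\]
At a fixed time the wave propagator loses $(n-1)\delta$ derivatives on $L^{p}$, both on $\Rn$ \cite{Miyachi,Peral} and on compact manifolds \cite{SSS}. Sogge's local smoothing conjecture \cite{Sogge} asserts that on $\Rn$, for $p>2$, an average in time reduces the loss to any $s>\sigma$. It was proved for $n=2$ by Guth, Wang and Zhang \cite{GWZ}, and for $n\geq3$ in recent preprints of OpenAI (see \cite{OpenAI} and the exposition \cite{Wang}). On compact manifolds the same gain holds for $p\geq 2(n+1)/(n-1)$, by \cite{BHS}.

In negative curvature there is a second issue, because $L^{p}$ norms can grow exponentially in time. Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space of real dimension $n$, and let $\rho^{2}$ be the bottom of the spectrum of $-\Delta$. For $\kappa\geq0$, the solution to
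\begin{equation}\label{eq:KG}
\partial_{t}^{2}u=(\Delta+\rho^{2}-\kappa^{2})u,\qquad u(0)=f,\qquad \partial_{t}u(0)=0,
\end{equation}
is $u(t)=\cos(tA_{\kappa})f$, where $A_{\kappa}:=(-\Delta-\rho^{2}+\kappa^{2})^{1/2}$. For $\kappa=\rho$ this is the wave equation, and for $\kappa=0$ it is the \emph{shifted} wave equation. Given $p$ and $s$, let $F_{\kappa}(t)$ and $N_{\kappa}(T)$ be the best constants in
\[
\|u(t)\|_{L^{p}(X)}\leq F_{\kappa}(t)\|f\|_{W^{s,p}(X)},\qquad \|u\|_{L^{p}([T,T+1]\times X)}\leq N_{\kappa}(T)\|f\|_{W^{s,p}(X)}.
\]
Ionescu \cite[Corollary 1]{Ionescu} proved that
\begin{equation}\label{eq:Ionescu}
F_{0}(t)\lesssim e^{2\rho\delta t}\qquad(s\geq(n-1)\delta,\ t\geq0),
\end{equation}
and that this growth is optimal. For real hyperbolic spaces and $p\geq 2n/(n-1)$, Chen, Duong, Wang and Yan \cite{CDWY} conjectured that
\begin{equation}\label{eq:shiftedLS}
N_{0}(T)\lesssim e^{2\rho\delta T}\qquad(s>\sigma,\ T\geq0),
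\end{equation}
and they proved this for radial data. Their conjecture was deduced from the Euclidean local smoothing estimate in \cite{Hyp}. Interpolation with the energy estimate then gives \eqref{eq:shiftedLS} on real hyperbolic spaces for all $2<p<\infty$.

All of these results concern $\kappa=0$. For $\kappa>0$ there are sharp dispersive estimates from $L^{p'}$ to $L^{p}$ (see \cite{AP}), but to our knowledge the growth of $F_{\kappa}$ and $N_{\kappa}$ has not been determined, even for the wave equation on the hyperbolic plane. Since $\kappa$ only enters through a term of order zero, one might expect \eqref{eq:Ionescu} and \eqref{eq:shiftedLS} to persist. Our main result shows that they do not, and it gives the correct rates.

\begin{theorem}\label{thm:main}
Let $\kappa>0$.
\begin{enumerate}
\item\label{it:fixed} Let $p\in(1,\infty)\setminus\{2\}$ and $s\geq(n-1)\delta$. Then, for all sufficiently large $t$,
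\[
F_{\kappa}(t)\eqsim t^{(n\delta-s)/2}\,e^{2\rho\delta t}.
\]
\item\label{it:average} Let $p\in(2,\infty)$ and $s>\sigma$. Suppose that $p\geq2(n+1)/(n-1)$ or that $X$ is a real hyperbolic space. Then, for each $\eps>0$ and all sufficiently large $T$,
\[
T^{(\sigma+\delta-s)/2}\,e^{2\rho\delta T}\lesssim N_{\kappa}(T)\lesssim T^{(\sigma+\delta-s)/2+\eps}\,e^{2\rho\delta T}.
\]
\end{enumerate}
\end{theorem}

Hence Ionescu's bound holds for the wave equation precisely when $s\geq n\delta$, and the threshold for \eqref{eq:shiftedLS} moves from $\sigma$ to $\sigma+\delta$. The reason is as follows. A wave of frequency $\lambda$ travels at a speed close to $1-\kappa^{2}/(2\lambda^{2})$, so at time $t$ it lags behind the light cone by about $t/\lambda^{2}$. The lag spreads the wave in the radial direction, which costs a factor $(1+t/\lambda)^{\delta}$ on $L^{p}$. Such dispersion is familiar from the Euclidean Klein--Gordon equation (see \cite{MSW}). On $X$, however, volumes grow exponentially, and the lag also gains a factor $e^{-ct/\lambda^{2}}$. The dominant frequency is therefore $\lambda=\sqrt{t}$.

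To prove part \eqref{it:average} we need \eqref{eq:shiftedLS}. The argument in \cite{Hyp} identifies shifted waves on real hyperbolic space with Euclidean waves, and no such identification is available on the other hyperbolic spaces. We prove the following by a different method.

\begin{theorem}\label{thm:shifted}
Let $2(n+1)/(n-1)\leq p<\infty$. Then \eqref{eq:shiftedLS} holds on every rank one symmetric space $X$ of noncompact type, and the growth in $T$ is optimal.
\end{theorem}

The proof has two steps. First we treat the shifted equation. We measure the solution at time $T$ in the Hardy spaces for Fourier integral operators. By \cite{Rozendaal} their norms are $L^{p}$ norms of parabolic frequency localizations, so that it suffices to bound the $L^{1}$ norm of a single propagated wave packet. The local smoothing estimate of \cite{LRSY} then takes care of the last unit of time. In the second step we pass from $\kappa=0$ to $\kappa>0$ by means of a one-dimensional oscillatory integral.

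Section \ref{sec:kernels} contains the kernel estimates that we need. The upper bound in Theorem \ref{thm:shifted} is proved in Section \ref{sec:packets}. In Section \ref{sec:growth} we prove Theorem \ref{thm:main} and all the lower bounds, and we record some consequences.

\subsection{Notation}

The metric on $X$ is normalized so that the maximal sectional curvature is $-1$. The distance is $d$, and $o\in X$ is a base point. A sphere of radius $r\geq1$ has area comparable to $e^{2\rho r}$. We write $A:=A_{0}$, $E(\mu):=(\mu^{2}+\kappa^{2})^{1/2}$ and $\Lambda(\mu):=(\mu^{2}+\rho^{2}+1)^{1/2}$. Thus $A_{\kappa}=E(A)$, $\Lambda(A)=(1-\Delta)^{1/2}$ and $\|f\|_{W^{s,p}(X)}=\|\Lambda(A)^{s}f\|_{p}$.

A \emph{symbol of order $\nu$} on a horizontal line or strip is a function $q$ with $|q^{(j)}(\mu)|\lesssim(1+|\mu|)^{\nu-j}$ for all $j\geq0$. On a strip we also require $q$ to be holomorphic. For instance, $\Lambda^{-z}$ is a symbol of order $-\Real z$ on $|\Imag\mu|\leq\rho$, with constants $O(e^{C|\Imag z|})$. Divergent integrals in $\mu$ are regularized by a factor $e^{-\eps'\mu^{2}}$, and all estimates are uniform as $\eps'\downarrow0$. The letter $N$ denotes an arbitrarily large exponent. Implicit constants may depend on $X,\kappa,p,s,\eps$ and $N$, but not on the time or on the frequency $\lambda$.

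\section{Kernels on rank one symmetric spaces}\label{sec:kernels}

In this section we recall the spherical analysis that we use (see \cite{Helgason}), and we derive two bounds for wave kernels away from the wave front.

For an even function $m$, the operator $m(A)$ has kernel $k_{m}(d(x,y))$, where
\begin{equation}\label{eq:inversion}
k_{m}(r)=C_{X}\int_{0}^{\infty}m(\mu)\Phi_{\mu}(r)\frac{\ud\mu}{|\mathbf{c}(\mu)|^{2}},\qquad \|k_{m}\|_{L^{2}(X)}^{2}=C_{X}\int_{0}^{\infty}|m(\mu)|^{2}\frac{\ud\mu}{|\mathbf{c}(\mu)|^{2}}.
\end{equation}
The density $|\mathbf{c}|^{-2}$ is a symbol of order $n-1$, comparable to $\mu^{n-1}$ for $\mu\geq1$. The spherical function is
\begin{equation}\label{eq:spherical}
\Phi_{\mu}(d(x,o))=\int_{\partial X}e^{(\rho+i\mu)b_{\zeta}(x)}\ud\zeta,
\end{equation}
where $\mathrm{d}\zeta$ is a probability measure, $b_{\zeta}(x)$ is smooth in $(x,\zeta)$, and $|b_{\zeta}(x)|\leq d(x,o)$. For $r\geq1$, the Harish-Chandra expansion gives
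\begin{equation}\label{eq:HC}
k_{m}(r)=e^{-\rho r}\int_{\R}e^{i\mu r}m(\mu)\Gamma(\mu,r)\ud\mu.
\end{equation}
Here $\Gamma(\cdot,r)$ and each of its $r$-derivatives is a symbol of order $\frac{n-1}{2}$ on the strip $0\leq\Imag\mu\leq\rho$, uniformly in $r\geq1$. See \cite[Propositions A1 and A2]{Ionescu}. The $r$-derivatives are handled by differentiating the expansion term by term, using the coefficient bounds in \cite{APV1,APV2}. As in \cite{Ionescu}, we will move the contour in \eqref{eq:HC} to $\Imag\mu=\rho$.

We also note that
\begin{equation}\label{eq:distance}
|\nabla_{x}^{l}d(x,y)|\lesssim1\qquad(l\geq1,\ d(x,y)\geq1).
\end{equation}
Indeed, $|\nabla_{x}d|=1$, and $\Delta_{x}d$ is a function of $d$ that is bounded on $[\frac12,\infty)$ together with its derivatives. So \eqref{eq:distance} follows from interior elliptic estimates.

\begin{lemma}\label{lem:near}
Let $\kappa\geq0$, $R\geq1$ and $|t|\geq R+1$, and let $q$ be a symbol on $\R$. Then the kernel of $e^{itA_{\kappa}}q(A)$ and each of its derivatives is bounded on $B(o,R)$, uniformly in $t$. If $q$ vanishes on $[0,\lambda/2]$ and $\lambda$ is large, then these bounds are $O(\lambda^{-N})$.
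\end{lemma}

\begin{proof}
Insert \eqref{eq:spherical} into \eqref{eq:inversion} and differentiate in $x$. The resulting integrals in $\mu$ have a symbol as amplitude and $tE(\mu)+\mu b_{\zeta}(x)$ as phase. For large $\mu$, the first derivative of the phase is comparable to $|t|$ in modulus, and the $j$-th derivative is $O(|t|\mu^{1-j})$. Hence each integration by parts gains a factor $\mu^{-1}$. Bounded $\mu$ contribute $O(1)$.
\end{proof}

For the shifted equation we will work with multipliers of the form
\begin{equation}\label{eq:m}
m(\mu)=e^{iT\mu}q(\mu)+e^{-iT\mu}q(-\mu),
\end{equation}
where $T\geq20$ and $q$ is a symbol of order $\nu\in\R$ on $|\Imag\mu|\leq\rho$.

\begin{lemma}\label{lem:off}
Let $m$ be as in \eqref{eq:m}. Then, for each $l\geq0$,
\[
\int_{|d(o,y)-T|\geq6}\ \sup_{x\in B(o,5)}|\nabla_{x}^{l}k_{m}(d(x,y))|\ud y\lesssim e^{\rho T}.
\]
\end{lemma}

\begin{proof}
For the relevant $x$ and $y$, the distance $r=d(x,y)$ satisfies $|r-T|\geq1$. If $r\geq1$, move the contour in \eqref{eq:HC} to $\Imag\mu=\rho$. Then $k_{m}(r)$ becomes the sum of two integrals of symbols, against $e^{\rho T-2\rho r}e^{i\mu(r-T)}$ and $e^{-\rho T-2\rho r}e^{i\mu(r+T)}$. Integration by parts and \eqref{eq:distance} yield
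\[
|\nabla_{x}^{l}k_{m}(d(x,y))|\lesssim e^{\rho T-2\rho r}(1+|r-T|)^{-2}.
\]
By Lemma \ref{lem:near}, this also holds for $r\leq1$. Now integrate in $y$.
\end{proof}

\section{Wave packets and the shifted equation}\label{sec:packets}

In this section we prove the upper bound in Theorem \ref{thm:shifted}. We first describe the function spaces in which local smoothing is used, and then we estimate the corresponding norms of a solution at a large time.

\subsection{Parabolic localizations}

Let $\HF{\gamma,p}:=\langle D\rangle^{-\gamma}\HF{p}(\Rn)$ be the Sobolev spaces over the Hardy spaces for Fourier integral operators of \cite{Smith,HPR}. They satisfy
\begin{equation}\label{eq:embedding}
W^{\gamma+\frac{n-1}{2}\delta,p}(\Rn)\subseteq\HF{\gamma,p}.
\end{equation}
By \cite[Theorem 1.1]{Rozendaal}, for $1<p<\infty$ the norm of $g$ in $\HF{p}(\Rn)$ is equivalent to the sum of the $L^{p}$ norm of a low-frequency part of $g$ and the $L^{p}(\Rn\times S^{n-1})$ norm of $\varphi_{\omega}(D)g(x)$. Here $\varphi_{\omega}$ localizes to a paraboloid around the direction $\omega$. We split $\langle\xi\rangle^{\gamma}\varphi_{\omega}(\xi)$ into dyadic pieces and obtain
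\begin{equation}\label{eq:char}
\|g\|_{\HF{\gamma,p}}\lesssim\sum_{\lambda=1,2,4,\ldots}\lambda^{\gamma}\|\theta_{\omega,\lambda}(D)g\|_{L^{p}(\Rn\times S^{n-1})}.
\end{equation}
The function $\theta_{\omega,1}\in C_{c}^{\infty}(\Rn)$ does not depend on $\omega$. For $\lambda\geq2$, the function $\theta_{\omega,\lambda}$ is $O(\lambda^{(n-1)/4})$, and it is supported where $|\xi|\eqsim\lambda$ and $|\xi/|\xi|-\omega|\lesssim\lambda^{-1/2}$. Its inverse Fourier transform satisfies
\begin{equation}\label{eq:packet}
|\partial^{\alpha}\check\theta_{\omega,\lambda}(x)|\lesssim\lambda^{\frac{3n+1}{4}+|\alpha|}\big(1+\lambda|x|^{2}+\lambda^{2}|\omega\cdot x|^{2}\big)^{-N}.
\end{equation}
These properties follow from the symbol bounds for $\varphi_{\omega}$ in \cite[Section 3.1]{Rozendaal}. They imply that $\int_{S^{n-1}}|\theta_{\omega,\lambda}(\xi)|^{2}\ud\omega\lesssim1$ and $\|\theta_{\omega,\lambda}\|_{2}\lesssim\lambda^{n/2}$.

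The next lemma is a local form of the main estimate of \cite{LRSY}, which rests on the decoupling inequalities in \cite{BD,BHS}. We identify functions on $X$ with functions on $\Rn$ through normal coordinates at $o$.

\begin{lemma}\label{lem:local}
Let $2(n+1)/(n-1)\leq p<\infty$, $\gamma>\frac{n-1}{2}\delta-\frac1p$ and $R\geq1$. Suppose that $\partial_{\tau}^{2}v=(\Delta+\rho^{2})v$ on $X$, with Cauchy data $v_{0},v_{1}$ supported in $B(o,R)$. Then
\[
\|v\|_{L^{p}([-R,R]\times X)}\lesssim_{R}\|v_{0}\|_{\HF{\gamma,p}}+\|v_{1}\|_{\HF{\gamma-1,p}}.
\]
\end{lemma}

\begin{proof}
Let $w$ solve $\partial_{\tau}^{2}w=\Delta w$ with the same data. It is shown in \cite{LRSY} that, on a compact Riemannian manifold $M$ and for $p$ and $\gamma$ as above, solutions of the wave equation with data in $\HF{\gamma,p}(M)\times\HF{\gamma-1,p}(M)$ lie in $L^{p}([-R,R]\times M)$, with a norm bound. These spaces are defined by means of charts. Choose $M$ to contain an isometric copy of $B(o,2R+1)$. By finite speed of propagation, the required estimate then holds for $w$.

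By the classical transformation formula \cite[Section 1.2]{Marchenko} and the spectral theorem, $v(\tau)=w(\tau)+\int_{-\tau}^{\tau}K(\tau,\tau')w(\tau')\ud\tau'$ for a continuous scalar function $K$. Hence the estimate also holds for $v$.
\end{proof}

\subsection{Wave packet coefficients at a large time}

Let $(o_{i})_{i\in\mathbb{N}}$ be a maximal $1$-separated subset of $X$, and let $\exp_{i}:\Rn\to X$ be normal coordinates at $o_{i}$. Fix $\chi\in C_{c}^{\infty}(B(0,4))$ with $\chi=1$ on $B(0,3)$, and set $R_{i}g:=\chi\cdot(g\circ\exp_{i})$. Since $X$ has bounded geometry, one has
\begin{equation}\label{eq:localization}
\sum_{i}\|R_{i}g\|_{W^{\nu,p}(\Rn)}^{p}\lesssim\|g\|_{W^{\nu,p}(X)}^{p}\qquad(\nu\in\R,\ 1<p<\infty),
\end{equation}
see \cite[Chapter 7]{Triebel}. Define a function on $\mathbb{N}\times\Rn\times S^{n-1}$ by
\[
\W_{\lambda}g(i,x,\omega):=\theta_{\omega,\lambda}(D)R_{i}g(x).
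\]
The following proposition is a large-time version of \eqref{eq:embedding}. In the spirit of \cite{SSS}, it is proved by locating each propagated wave packet.

\begin{proposition}\label{prop:packets}
Let $m$ be as in \eqref{eq:m}, and let $2\leq p\leq\infty$ and $\eps>0$. Then
\[
\|\W_{\lambda}m(A)f\|_{L^{p}}\lesssim e^{2\rho\delta T}\lambda^{\nu+\frac{n-1}{2}\delta+\eps}\|f\|_{L^{p}(X)}.
\]
\end{proposition}

\begin{proof}
By Plancherel's theorem, \eqref{eq:localization} and the spectral theorem,
\[
\|\W_{\lambda}m(A)f\|_{2}\lesssim\lambda^{\nu}\Big(\sum_{i}\|R_{i}m(A)f\|_{W^{-\nu,2}}^{2}\Big)^{1/2}\lesssim\lambda^{\nu}\|f\|_{2}.
\]
By interpolation it remains to consider $p=\infty$. Fix $(i,x_{0},\omega)$. Write $\theta:=\theta_{\omega,\lambda}$ and $\phi_{y}(x):=d(\exp_{i}x,y)$. Then $\W_{\lambda}m(A)f(i,x_{0},\omega)=\int_{X}fG$, where
\[
G(y):=\int_{\Rn}k_{m}(\phi_{y}(x))\chi(x)\check\theta(x_{0}-x)\ud x.
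\]
It suffices to show, for small $\eps>0$, that
\begin{equation}\label{eq:goal}
\|G\|_{L^{1}(X)}\lesssim e^{\rho T}\lambda^{\nu+\frac{n-1}{4}+(n+1)\eps}.
\end{equation}
Since $|\int fG|\lesssim\|\theta\|_{2}\lambda^{\nu}\|R_{i}m(A)f\|_{W^{-\nu,2}}\lesssim\lambda^{\nu+n/2}\|f\|_{2}$, we have
\begin{equation}\label{eq:GL2}
\|G\|_{L^{2}(X)}\lesssim\lambda^{\nu+n/2}.
\end{equation}

Let $S:=\{y\in X\mid |d(o_{i},y)-T|\leq6\}$, so that $|S|\eqsim e^{2\rho T}$. Pairing $\check\theta(x_{0}-\cdot)$ with a smooth function gains any power of $\lambda$, because of the support of $\theta$. Hence Lemma \ref{lem:off} gives $\|G\|_{L^{1}(X\setminus S)}\lesssim\lambda^{-N}e^{\rho T}$. If $\lambda$ is bounded, then \eqref{eq:goal} now follows from \eqref{eq:GL2} and the Cauchy--Schwarz inequality on $S$. The same applies if $|x_{0}|>5$, since then \eqref{eq:packet} improves \eqref{eq:GL2} to $\|G\|_{2}\lesssim\lambda^{-N}$.

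So let $\lambda$ be large and $|x_{0}|\leq5$. For $y\in S$, let $\alpha(y)$ be the angle between $\nabla\phi_{y}(x_{0})$ and the line $\R\omega$, and set
\[
\Omega:=\{y\in S\mid \alpha(y)\leq\lambda^{-\frac12+2\eps},\ |\phi_{y}(x_{0})-T|\leq\lambda^{-1+4\eps}\}.
\]
Up to a linear map of bounded distortion, $-\nabla\phi_{y}(x_{0})$ is the initial direction of the geodesic from $\exp_{i}x_{0}$ to $y$. Polar coordinates around $\exp_{i}x_{0}$ therefore show that
\[
|\Omega|\lesssim e^{2\rho T}\lambda^{-\frac{n+1}{2}+2(n+1)\eps}.
\]
Together with \eqref{eq:GL2}, this bounds $\|G\|_{L^{1}(\Omega)}$ by the right-hand side of \eqref{eq:goal}. It remains to prove that
\begin{equation}\label{eq:negligible}
|G(y)|\lesssim\lambda^{-N}e^{-\rho T}\qquad(y\in S\setminus\Omega).
\end{equation}

Insert \eqref{eq:HC} and the Fourier integral for $\check\theta$ into the definition of $G$. The integral in $x$ has phase $\mu\phi_{y}(x)-x\cdot\xi$. By \eqref{eq:distance}, its amplitude and all derivatives of the amplitude are $O(e^{-\rho T}(1+|\mu|)^{C})$. Moreover, $|\nabla\phi_{y}|\eqsim1$ and $|\xi|\eqsim\lambda$. Unless $|\mu|\eqsim\lambda$, integration by parts in $x$ thus gains any power of $|\mu|+\lambda$. At the cost of an error of size \eqref{eq:negligible}, we may insert a smooth cutoff to $|\mu|\eqsim\lambda$ in \eqref{eq:HC}. The resulting kernel $k_{\lambda}$ satisfies
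\begin{equation}\label{eq:klambda}
|k_{\lambda}(r)|\lesssim\lambda^{C}e^{-\rho T}(1+\lambda|r-T|)^{-N}\qquad(|r-T|\leq11).
\end{equation}

Suppose first that $\alpha(y)>\lambda^{-1/2+2\eps}$. By \eqref{eq:packet} and \eqref{eq:klambda}, we may insert a smooth cutoff to $|x-x_{0}|\lesssim\lambda^{-1/2+\eps}$. On this ball $|\mu\nabla\phi_{y}(x)-\xi|\gtrsim\lambda^{1/2+2\eps}$. After rescaling to the unit ball, the gradient of the phase has size at least $c\lambda^{3\eps}$, its higher derivatives are $O(\lambda^{2\eps})$, and derivatives of the amplitude cost $O(1)$. Repeated integration by parts gives \eqref{eq:negligible}.

Otherwise $\alpha(y)\leq\lambda^{-1/2+2\eps}$ and $|\phi_{y}(x_{0})-T|>\lambda^{-1+4\eps}$. By \eqref{eq:packet}, we may restrict the integral to those $x$ with $|x-x_{0}|\leq\lambda^{-1/2+\eps}$ and $|\omega\cdot(x-x_{0})|\leq\lambda^{-1+\eps}$. For such $x$, Taylor's formula gives $|\phi_{y}(x)-\phi_{y}(x_{0})|\lesssim\lambda^{-1+3\eps}$. Hence $|\phi_{y}(x)-T|\gtrsim\lambda^{-1+4\eps}$, and \eqref{eq:negligible} follows from \eqref{eq:klambda}.
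\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:shifted}]
Since $s>\sigma=(n-1)\delta-\frac1p$, we can choose $\gamma$ with
\[
\tfrac{n-1}{2}\delta-\tfrac1p<\gamma<s-\tfrac{n-1}{2}\delta.
\]
Let $f\in C_{c}^{\infty}(X)$ and $u(t):=\cos(tA)\Lambda(A)^{-s}f$, and suppose that $T\geq20$. The balls $B(o_{i},1)$ cover $X$. On $[T,T+1]\times B(o_{i},1)$, the solution depends only on its Cauchy data at time $T$ in $B(o_{i},2)$. Hence Lemma \ref{lem:local} and \eqref{eq:char} yield
\[
\|u\|_{L^{p}([T,T+1]\times X)}\lesssim\sum_{\lambda}\Big(\lambda^{\gamma}\|\W_{\lambda}u(T)\|_{p}+\lambda^{\gamma-1}\|\W_{\lambda}\partial_{t}u(T)\|_{p}\Big).
\]
The multipliers $\cos(T\mu)\Lambda(\mu)^{-s}$ and $-\mu\sin(T\mu)\Lambda(\mu)^{-s}$ have the form \eqref{eq:m}, with $\nu=-s$ and $\nu=1-s$. By Proposition \ref{prop:packets}, the sum is at most a multiple of
\[
e^{2\rho\delta T}\sum_{\lambda}\lambda^{\gamma-s+\frac{n-1}{2}\delta+\eps}\|f\|_{p}\lesssim e^{2\rho\delta T}\|f\|_{p},
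\]
if $\eps$ is small. For $T\leq20$, localize the data at time zero to balls of radius $30$ instead, and combine Lemma \ref{lem:local} with \eqref{eq:embedding} and \eqref{eq:localization}.
\end{proof}

\section{Growth for the wave and Klein--Gordon equations}\label{sec:growth}

In this section we prove Theorem \ref{thm:main}, and then we derive the regularity thresholds mentioned in the introduction. Unless stated otherwise, $\kappa>0$.

\subsection{An oscillatory integral}

The function $m_{t}(z):=\cos(t\sqrt{z^{2}+\kappa^{2}})$ is even and entire. We analyze it on the lines $z=\mu+i\eta$, for $0\leq\eta\leq\rho$. For $|z|>\kappa$ one has $m_{t}(z)=\cos(t(z+\vartheta(z)))$, where
\[
\vartheta(z):=z\big((1+\kappa^{2}z^{-2})^{1/2}-1\big)=\frac{\kappa^{2}}{2z}+O(|z|^{-3})
\]
is a Laurent series with real coefficients. Fix a large dyadic number $\lambda_{0}$. For $|\mu|\geq\lambda_{0}/2$ and $j\geq0$, the function $\vartheta=\vartheta(\mu+i\eta)$ satisfies $|\Imag\vartheta|\leq\eta$ and
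\begin{equation}\label{eq:theta}
\begin{aligned}
-\Imag\vartheta&\eqsim\eta|\mu|^{-2},&|\partial_{\mu}^{j}\Imag\vartheta|&\lesssim\eta|\mu|^{-2-j},\\
|\partial_{\mu}^{2}\Real\vartheta|&\eqsim|\mu|^{-3},&|\partial_{\mu}^{j}\Real\vartheta|&\lesssim|\mu|^{-1-j}.
\end{aligned}
\end{equation}
In this range we write
\begin{equation}\label{eq:split}
m_{t}(\mu+i\eta)=\frac{e^{\eta t}}{2}\sum_{\pm}e^{\mp it\mu}M_{t}^{\pm}(\mu),\qquad M_{t}^{+}:=e^{-it\vartheta},\quad M_{t}^{-}:=e^{-2\eta t}e^{it\vartheta}.
\end{equation}

Bounded frequencies grow at a smaller rate. If $w^{2}=z^{2}+\kappa^{2}$ and $\Imag z\neq0$, then
\[
2(\Imag w)^{2}=|z^{2}+\kappa^{2}|-\Real z^{2}-\kappa^{2}<|z|^{2}-\Real z^{2}=2(\Imag z)^{2}.
\]
By compactness and Cauchy's estimates, for each $\eta>0$ there is thus an $\eta'<\eta$ such that
\begin{equation}\label{eq:low}
|\partial_{\mu}^{j}m_{t}(\mu+i\eta)|\lesssim_{j,\eta}e^{\eta't}\qquad(|\mu|\leq\lambda_{0},\ t\geq0).
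\end{equation}

Call $q$ a \emph{$\lambda$-bump} if it is supported in $\lambda/2\leq|\mu|\leq2\lambda$ and $|q^{(j)}|\lesssim\lambda^{-j}$ for all $j$. Below we use a smooth partition of unity that consists of a function supported in $|\mu|\leq\lambda_{0}$ and of $\lambda$-bumps, for dyadic $\lambda\geq\lambda_{0}$.

\begin{lemma}\label{lem:osc}
There exist $c,C_{0}>0$ such that the following holds. Let $t\geq1$ and $\lambda\geq\lambda_{0}$, let $q$ be a $\lambda$-bump, and set $H:=1+t/\lambda$. Then $|M_{t}^{\pm}q|\lesssim e^{-c\eta t/\lambda^{2}}$, and
\[
\Big|\int_{\R}e^{i\mu v}M_{t}^{\pm}(\mu)q(\mu)\ud\mu\Big|\lesssim e^{-c\eta t/\lambda^{2}}\cdot\begin{cases}\lambda H^{-1/2}&\text{for all }v\in\R,\\ \lambda(\lambda|v|)^{-N}&\text{if }\lambda|v|\geq C_{0}H.\end{cases}
\]
In particular, the integral has a majorant, independent of $q$, whose $L^{1}(\R)$ norm is $O(H^{1/2}e^{-c\eta t/\lambda^{2}})$.
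\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the function $e^{c\eta t/\lambda^{2}}|M_{t}^{\pm}|q$ is a $\lambda$-bump if $c$ is small. We use it as the amplitude. The phase $\mu v\mp t\Real\vartheta$ is real, and its second derivative is comparable to $t\lambda^{-3}$ in modulus. The first bound now follows from van der Corput's lemma \cite[Chapter VIII]{Stein} and the trivial estimate. If $\lambda|v|\geq C_{0}H$, then the first derivative of the phase is comparable to $v$, and the $j$-th derivative is $O(|v|\lambda^{1-j})$. Integration by parts gives the second bound.
\end{proof}

The frequency $\lambda=\sqrt{t}$ enters through the elementary estimate
\begin{equation}\label{eq:sum}
\sum_{\lambda\text{ dyadic}}\lambda^{-\alpha}(1+t/\lambda)^{\gamma}e^{-ct/\lambda^{2}}\lesssim t^{(\gamma-\alpha)/2}\qquad(\alpha>0,\ \gamma\geq0,\ t\geq1).
\end{equation}

\subsection{The main theorem}

Theorem \ref{thm:main} follows from the next three propositions. The operator $\cos(tA_{\kappa})\Lambda(A)^{-s}$ is self-adjoint, so by duality we may assume that $2<p<\infty$. We write $a:=2\rho\delta=\rho-2\rho/p$, and we note that $0<a<\rho$.

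\begin{proposition}\label{prop:fixed}
If $s\geq(n-1)\delta$ and $t\geq2$, then $F_{\kappa}(t)\lesssim t^{(n\delta-s)/2}e^{at}$.
\end{proposition}

\begin{proof}
First let $s>(n-1)\delta$. Set $s_{1}:=s/(2\delta)$ and $\alpha:=s_{1}-\frac{n-1}{2}>0$. For $\Real z=s_{1}$, let $k$ be the kernel of $m_{t}(A)\Lambda(A)^{-z}$. By Lemma \ref{lem:near}, $k$ is bounded on $B(o,1)$. For $r\geq1$ we move the contour in \eqref{eq:HC} to obtain
\begin{equation}\label{eq:contour}
e^{2\rho r}k(r)=\int_{\R}e^{i\mu r}\,m_{t}(\mu+i\rho)\,\Lambda(\mu+i\rho)^{-z}\,\Gamma(\mu+i\rho,r)\ud\mu.
\end{equation}
The product of the last two factors is a symbol of order $-\alpha$, uniformly in $r$. By \eqref{eq:low}, the part with $|\mu|\leq\lambda_{0}$ is $O(e^{\eta't}r^{-2})$ for some $\eta'<\rho$. To the other parts we apply \eqref{eq:split} and Lemma \ref{lem:osc}, with $v=r\mp t$. Using \eqref{eq:sum}, and up to a factor $e^{C|\Imag z|}$, we find
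\[
\|k\|_{L^{1}(X)}\lesssim 1+e^{\eta't}+e^{\rho t}\sum_{\lambda}\lambda^{-\alpha}(1+t/\lambda)^{1/2}e^{-c\rho t/\lambda^{2}}\lesssim e^{\rho t}\,t^{(\frac n2-s_{1})/2}.
\]
This bounds the norm of $m_{t}(A)\Lambda(A)^{-z}$ on $L^{\infty}(X)$. For $\Real z=0$, its norm on $L^{2}(X)$ is at most one. Stein's interpolation theorem, with parameter $2\delta$, gives the required estimate.

Now let $s=(n-1)\delta$. By \eqref{eq:Ionescu}, it suffices to treat $\cos(tA_{\kappa})-\cos(tA)$. We argue as before, with $s_{1}=\frac{n-1}{2}$ and with $m_{t}(z)-\cos(tz)$ in place of $m_{t}(z)$. Note that $\cos(tz)$ has the form \eqref{eq:split} with $\vartheta=0$. So its low-frequency part, and each of its dyadic parts, contributes $O(e^{\rho t})$ to the $L^{1}$ norm of \eqref{eq:contour}. For $\lambda\leq t$ we estimate the two terms separately. For $\lambda>t$ we use that $(e^{\mp it\vartheta}-1)q$ is $t/\lambda$ times a $\lambda$-bump whenever $q$ is a $\lambda$-bump. Hence
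\[
e^{-\rho t}\|k\|_{L^{1}(X)}\lesssim1+\sum_{\lambda\leq t}\big((t/\lambda)^{1/2}e^{-c\rho t/\lambda^{2}}+1\big)+\sum_{\lambda>t}\frac{t}{\lambda}\lesssim t^{1/4}.
\]
Interpolation yields the bound $t^{\delta/2}e^{at}$, as required.
\end{proof}

For time averages we write $\cos(tA_{\kappa})$ as a superposition of shifted waves, as in \cite{CGT}. The triangle inequality in this superposition would lose $(T/\lambda)^{1/2}$. The time average allows us to use a Fourier multiplier bound on $L^{p}(\R)$ instead, which loses only $(T/\lambda)^{\delta}$.

\begin{proposition}\label{prop:average}
Suppose that $\|\cos(tA)g\|_{L^{p}([j,j+1]\times X)}\lesssim e^{aj}\|g\|_{W^{s_{0},p}(X)}$ for all integers $j\geq0$. If $s>s_{0}$ and $T\geq1$, then $N_{\kappa}(T)\lesssim T^{(s_{0}+\delta-s)/2}e^{aT}$.
\end{proposition}

\begin{proof}
Let $\alpha:=s-s_{0}$, and let $h_{t}$ be the inverse Fourier transform of $m_{t}\Lambda^{-\alpha}$ on $\R$. It is even, and it is integrable by Lemma \ref{lem:osc} with $\eta=0$. We claim that, for fixed $\eta\in(0,\rho]$ and all compactly supported $W\in L^{p}(\R)$,
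\begin{equation}\label{eq:oneD}
\Big\|\int_{\R}h_{t}(\tau)e^{\eta\tau}W(\tau)\ud\tau\Big\|_{L^{p}_{t}([T,T+1])}\lesssim T^{(\delta-\alpha)/2}e^{\eta T}\|W\|_{p}.
\end{equation}
By a change of contour, the integral equals
\[
\frac{1}{2\pi}\int_{\R}m_{t}(\mu+i\eta)\Lambda(\mu+i\eta)^{-\alpha}\widehat{W}(-\mu)\ud\mu.
\]
By \eqref{eq:low} and H\"older's inequality, the part with $|\mu|\leq\lambda_{0}$ is $O(e^{\eta'T}\|W\|_{p})$. By \eqref{eq:split}, the part at frequency $\lambda$ is a sum of two terms $\lambda^{-\alpha}e^{\eta t}V_{t}(t)$, where
\[
V_{t'}(t):=\int_{\R}e^{\mp it\mu}M_{t'}^{\pm}(\mu)q(\mu)\widehat{W}(-\mu)\ud\mu
\]
and $q$ is a $\lambda$-bump. Lemma \ref{lem:osc} bounds the Fourier multiplier $M_{t'}^{\pm}q$ on both $L^{2}(\R)$ and $L^{\infty}(\R)$. Interpolation gives
\[
\|V_{t'}\|_{L^{p}(\R)}\lesssim(1+T/\lambda)^{\delta}e^{-c\eta T/\lambda^{2}}\|W\|_{p}\qquad(T\leq t'\leq T+1).
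\]
The same bound holds for $\partial_{t'}V_{t'}$, because $\partial_{t'}M_{t'}^{\pm}$ is the product of $M_{t'}^{\pm}$ and a symbol of order zero. Since $|V_{t}(t)|\leq|V_{T}(t)|+\int_{T}^{T+1}|\partial_{t'}V_{t'}(t)|\ud t'$, summing with \eqref{eq:sum} proves \eqref{eq:oneD}.

Now let $f\in C_{c}^{\infty}(X)$ and $w(\tau):=\cos(\tau A)\Lambda(A)^{-s_{0}}f$. By the spectral theorem,
\[
\cos(tA_{\kappa})\Lambda(A)^{-s}f=2\sum_{j\geq0}\int_{j}^{j+1}h_{t}(\tau)w(\tau)\ud\tau.
\]
For each $x\in X$, apply \eqref{eq:oneD} to $W(\tau)=e^{-\eta\tau}\mathbf{1}_{[j,j+1]}(\tau)w(\tau,x)$, and then take the $L^{p}$ norm in $x$. By the hypothesis, the norm of the $j$-th term in $L^{p}([T,T+1]\times X)$ is at most a multiple of
\[
T^{(\delta-\alpha)/2}e^{aT}e^{(\eta-a)(T-j)}\|f\|_{p}.
\]
We choose $\eta=a/2$ if $j\leq T$, and $\eta=\rho$ if $j>T$. Then the sum over $j$ is geometric.
\end{proof}

Under the assumptions of Theorem \ref{thm:main}\eqref{it:average}, the hypothesis of Proposition \ref{prop:average} holds for every $s_{0}>\sigma$. This follows from Theorem \ref{thm:shifted} or, on real hyperbolic spaces, from \cite{Hyp}. Taking $s_{0}$ close to $\sigma$ gives the upper bound in Theorem \ref{thm:main}\eqref{it:average}. Only the lower bounds remain.

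\begin{proposition}\label{prop:lower}
Let $2<p<\infty$ and $s\geq0$. Then, for all sufficiently large $t$ and $T$,
\[
F_{\kappa}(t)\gtrsim t^{(n\delta-s)/2}e^{at},\qquad N_{\kappa}(T)\gtrsim T^{(\sigma+\delta-s)/2}e^{aT},\qquad N_{0}(T)\gtrsim e^{aT}.
\]
\end{proposition}

\begin{proof}
Let $\lambda:=\sqrt{t}$, and fix a nonzero $\beta\in C_{c}^{\infty}((\frac12,2))$ with $\beta\geq0$. Let $K_{\tau}$ be the kernel of $e^{i\tau A_{\kappa}}\beta(A/\lambda)$, viewed as a function of $r=d(\cdot,o)$. By \eqref{eq:inversion}, $\|K_{\tau}\|_{2}\eqsim\lambda^{n/2}$.

We first construct data that focus at time $t$. Let $G:=\Lambda(A)^{s}K_{-t}$. Apply \eqref{eq:HC} and Lemma \ref{lem:osc} with $\eta=0$, noting that $\lambda\leq H\leq2\lambda$. For $r\geq1$ we obtain
\[
|G(r)|\lesssim e^{-\rho r}\cdot\begin{cases}\lambda^{s+n/2}&\text{if }|r-t|\leq2C_{0},\\ (\lambda|r-t|)^{-N}&\text{otherwise}.\end{cases}
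\]
For $r\leq1$, Lemma \ref{lem:near} gives $G=O(\lambda^{-N})$. Let $g$ be the restriction of $G$ to the shell $|r-t|\leq2C_{0}$, and set $f:=\Lambda(A)^{-s}g$. Then
\begin{equation}\label{eq:data}
\|f\|_{W^{s,p}}=\|g\|_{p}\lesssim\lambda^{s+n/2}e^{-at},\qquad\|G-g\|_{2}\lesssim\lambda^{-N}.
\end{equation}
Let $u$ be the solution to \eqref{eq:KG}, and let $0\leq\tau\leq3$. By the second estimate in \eqref{eq:data}, the function $u(t+\tau)$ differs from $\frac12(K_{\tau}+K_{-2t-\tau})$ by $O(\lambda^{-N})$ in $L^{2}(X)$. Hence Lemma \ref{lem:near} and H\"older's inequality show that
\begin{equation}\label{eq:holder}
\|u(t+\tau)\|_{p}\geq|Y|^{-\delta}\big(\tfrac12\|K_{\tau}\|_{L^{2}(Y)}-O(\lambda^{-N})\big)
\end{equation}
for every $Y\subseteq B(o,4)$ of positive measure.

If $\tau,r\leq c/\lambda$ for a small $c>0$, then \eqref{eq:inversion} and \eqref{eq:spherical} give $\Real K_{\tau}(r)\gtrsim\lambda^{n}$. With $Y=B(o,c/\lambda)$, it follows from \eqref{eq:data} and \eqref{eq:holder} that
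\[
\|u(t+\tau)\|_{p}\gtrsim\lambda^{n\delta-s}e^{at}\|f\|_{W^{s,p}}\qquad(0\leq\tau\leq c/\lambda).
\]
For $\tau=0$ this is the lower bound for $F_{\kappa}(t)$. Integrating in $\tau$, with $t=T$, we get
\begin{equation}\label{eq:lower1}
N_{\kappa}(T)\gtrsim T^{(n\delta-1/p-s)/2}e^{aT}.
\end{equation}

Next let $2\leq\tau\leq3$. Integration by parts in \eqref{eq:HC} shows that
\[
|K_{\tau}(r)|\lesssim\lambda^{\frac{n+1}{2}}e^{-\rho r}(1+\lambda|r-\tau|)^{-N}\qquad(r\geq1),
\]
and $K_{\tau}(r)=O(\lambda^{-N})$ for $r\leq1$ by Lemma \ref{lem:near}. So, for a large constant $C$, at least half of $\|K_{\tau}\|_{2}^{2}$ comes from $Y:=\{|r-\tau|\leq C/\lambda\}$. Since $|Y|\eqsim\lambda^{-1}$, \eqref{eq:data} and \eqref{eq:holder} with $t=T-2$ yield
\begin{equation}\label{eq:lower2}
N_{\kappa}(T)\gtrsim T^{(\delta-s)/2}e^{aT}.
\end{equation}
Because $\sigma+\delta=\max(n\delta-\frac1p,\delta)$, the bound for $N_{\kappa}(T)$ follows from \eqref{eq:lower1} and \eqref{eq:lower2}.

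Finally, for $\kappa=0$ let $\lambda$ be a large constant. Then \eqref{eq:HC} gives $|G(r)|\lesssim\lambda^{s+(n+1)/2}e^{-\rho r}(1+\lambda|r-t|)^{-N}$ for $r\geq1$. Hence \eqref{eq:data} holds with an additional factor $\lambda^{1/2}$ in the first estimate. The proof of \eqref{eq:lower2} now gives $N_{0}(T)\gtrsim e^{aT}$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:shifted}.

\begin{remark}\label{rem:open}
The preprints \cite{Hyp,OpenAI,Wang} are used only for the upper bound in Theorem \ref{thm:main}\eqref{it:average} with $p<2(n+1)/(n-1)$. In that range we do not determine $N_{\kappa}$ on the hyperbolic spaces that are not real. By Proposition \ref{prop:average}, any estimate there for the shifted equation with growth $e^{2\rho\delta T}$ carries over to all $\kappa>0$. We also do not know whether the factor $T^{\eps}$ in Theorem \ref{thm:main}\eqref{it:average} can be removed.
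\end{remark}

\subsection{Additional results}

We end with the regularity that is needed for purely exponential growth, and with a statement about individual solutions.

\begin{corollary}\label{cor:threshold}
Let $\kappa>0$, $p\in(1,\infty)\setminus\{2\}$ and $s\geq0$.
\begin{enumerate}
\item One has $F_{\kappa}(t)=O(e^{2\rho\delta t})$ as $t\to\infty$ if and only if $s\geq n\delta$.
\item Let $p$ and $X$ be as in Theorem \ref{thm:main}\eqref{it:average}. Then $N_{\kappa}(T)=O(e^{2\rho\delta T})$ as $T\to\infty$ if $s>\sigma+\delta$, and this fails if $s<\sigma+\delta$.
\item Let $s\geq(n-1)\delta$ and $f\in W^{s,p}(X)$. Then $\|u(t)\|_{p}=o(t^{(n\delta-s)/2}e^{2\rho\delta t})$ as $t\to\infty$. The exponent of $t$ cannot be lowered for all $f\in W^{s,p}(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{thm:main} and Proposition \ref{prop:lower}. For $f\in W^{s+1,p}(X)$, the bound in the third statement follows from Theorem \ref{thm:main}\eqref{it:fixed} with $s+1$ in place of $s$. It extends to $W^{s,p}(X)$ by density, using the theorem once more. The final assertion is a consequence of the lower bound for $F_{\kappa}(t)$ and the uniform boundedness principle.
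\end{proof}

\end{document}
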